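\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\supp}{\mathop{\rm supp}}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill{\rule{5pt}{5pt}}\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Dynnikov's Yang-Baxter map:\vspace{1mm}\\
Non-faithfulness on virtual braids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
Dynnikov's piecewise-linear Yang-Baxter map defines an action of the virtual braid group $VB_n$ on $\ZZ^{2n}$. Bardakov, Vesnin and Wiest proved that this action is faithful for $n=2$ and asked whether it is faithful in general. We show that it is unfaithful for every $n\ge3$, by exhibiting a nontrivial virtual braid on three strands which fixes all vectors. We also prove that the image of $VB_n$ is not residually finite, and we determine its finite residual. As a consequence, the Dynnikov action of a virtual braid does not determine its Burau matrix, its welded class or its action under the birational version of the same map.
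\end{abstract}

\newpage

\section*{Introduction}

An invertible set-theoretical solution of the Yang-Baxter equation \cite{Drin}, or Yang-Baxter map \cite{Ves}, on a set $S$ gives an action of the braid group $B_n$ on $S^n$. A particularly useful example, with $S=\ZZ^2$, is due to Dynnikov \cite{Dyn}. It is the tropicalization of a birational map and describes how braids transform integral laminations of a punctured sphere. The resulting action is faithful and yields an efficient solution of the word problem in $B_n$ \cite{DDRW}. It is also used to compute the entropy of braids \cite{Mou,HY}.

If one allows permutations of the factors of $S^n$ as well, the action extends to the virtual braid group $VB_n$ \cite{Kau,Ver}. For Dynnikov's map, this extension was introduced by Bardakov, Vesnin and Wiest, who asked in \cite[Section 4]{BVW} whether it is still faithful. They proved that it is for $n=2$. For $n=3,4,5$, they tested several billion random virtual braids without finding an element of the kernel, although one of their braids moved only about $0.25\%$ of the sampled vectors. The word problem in $VB_n$ has been solved by other methods \cite{GP,Cht,BCP}, a proposed representation by free group automorphisms has been shown to have a kernel \cite{Cht}, and a birational action coming from cluster algebras has been constructed \cite{Ego}. To our knowledge, the question of \cite{BVW} has remained open for every $n\ge 3$.

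We answer it here for all $n$: the action is faithful only for $n=2$ (Theorem \ref{th:kernel}). We then show that, for $n\ge3$, every finite quotient of the image of $VB_n$ is metabelian on pure virtual braids (Theorem \ref{th:residual}), even though this image contains $B_n$.

Two classical ideas enter the proofs. The first is that high powers of a Dehn twist attract laminations towards the twisting curve \cite{FLP}. The second is the use of commuting transformations with disjoint supports to control normal subgroups, which goes back to Higman \cite{Hig} and Epstein \cite{Eps} (see \cite{LB} for a recent account). The new point is that virtual braids, acting by Dynnikov's formulas, can have arbitrarily small support. All the estimates we need are derived directly from these formulas.

The first section fixes the notation and puts Dynnikov's map in a convenient form. In the second section, we construct an element of the kernel. The third section deals with finite quotients and with the comparison to other invariants. We end with some open questions.

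\section{Dynnikov's map and virtual braids}

Groups act on the right and $[g,h]=ghg^{-1}h^{-1}$. Thus $[g,h]$ fixes $x$ if and only if $x\cdot gh=x\cdot hg$. We write $G'$ and $G''$ for the first two derived subgroups of $G$. For $t\in\RR$, we set $t^+=\max(t,0)$ and $t^-=\min(t,0)$.

\subsection{Virtual braid groups}

For $n\ge2$, the group $VB_n$ is generated by the Artin generators $\sigma_1,\dots,\sigma_{n-1}$ of $B_n$ and the Coxeter generators $\rho_1,\dots,\rho_{n-1}$ of the symmetric group $S_n$, subject to their usual relations and to
\begin{equation}
\sigma_i\rho_j=\rho_j\sigma_i\quad(|i-j|>1)\,,\qquad
\rho_i\rho_{i+1}\sigma_i=\sigma_{i+1}\rho_i\rho_{i+1}\,.
\end{equation}
The conjugates of $\sigma_1$ under $S_n$ are denoted by $\sigma_{ij}$, $i\neq j$. Here $\sigma_{i,i+1}=\sigma_i$, and conjugation by a permutation permutes the indices. With $\rho_{ij}\in S_n$ the transposition of $i$ and $j$, we set $R_{ij}=\sigma_{ij}\rho_{ij}$.

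The pure virtual braid group $VP_n$ is the kernel of the map $VB_n\to S_n$ sending both $\sigma_i$ and $\rho_i$ to $\rho_i$. By \cite{Bar}, it is generated by the $R_{ij}$, with defining relations
\begin{equation}
\label{YB}
R_{ij}R_{ik}R_{jk}=R_{jk}R_{ik}R_{ij}\,,\qquad R_{ij}R_{kl}=R_{kl}R_{ij}\,,
\end{equation}
where different letters stand for different indices. In particular, $VP_2$ is free of rank two. For $n>3$, killing the generators with an index larger than $3$ gives a retraction onto $VP_3$, so that $VP_3$ embeds in $VP_n$.

\subsection{The action}

Dynnikov's map $\sigma:(a_1,b_1,a_2,b_2)\mapsto(a_1',b_1',a_2',b_2')$ is given by
\begin{equation}
\label{sigma}
\begin{aligned}
a_1'&=a_1+b_1^++(b_2^+-e)^+\,,&\qquad b_1'&=b_2-e^+\,,\\
a_2'&=a_2+b_2^-+(b_1^-+e)^-\,,&\qquad b_2'&=b_1+e^+\,,
\end{aligned}
\end{equation}
where $e=a_1-b_1^--a_2+b_2^+$. Its inverse is $\theta\sigma\theta$, where $\theta$ changes the signs of $a_1$ and $a_2$. Let $\sigma_i$ act on $x=(a_1,b_1,\dots,a_n,b_n)$ by applying $\sigma$ to the $i$th and $(i+1)$th pairs, and let $\rho_i$ exchange these pairs. This defines an action of $VB_n$ on $\ZZ^{2n}$ \cite[Section 3]{BVW}, in which $\sigma_{ij}$ applies $\sigma$ to $(a_i,b_i,a_j,b_j)$. The action of $VB_2$ is faithful \cite[Theorem 4.4]{BVW}.

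The formulas are continuous and positively homogeneous. Hence the action extends to $\RR^{2n}$ with the same kernel, and we work on $\RR^{2n}$ from now on. We denote the kernel by $K_n$ and the images of $VB_n$ and $VP_n$ by $\Gamma_n$ and $\Pi_n$. We use the seminorm
\begin{equation}
\|x\|=\max_{r,s}\big\{|b_r|,\ |a_r-a_s|\big\}\,.
\end{equation}
The line $\{\|x\|=0\}$ is fixed pointwise, and the action commutes with translations along it. The support $\supp g$ is the set of points of $\RR^{2n}$ moved by $g$. One has $\supp(f^{-1}gf)=(\supp g)\cdot f$, and
\begin{equation}
\label{disjoint}
\supp g\cap\supp h=\emptyset\quad\Longrightarrow\quad[g,h]\in K_n\,.
\end{equation}

\subsection{The Yang-Baxter map in mixed coordinates}

For computations with \eqref{sigma}, we put
\begin{equation}
\label{notation}
p=b_1^+\,,\quad\alpha=-b_1^-\,,\quad\beta=b_2^+\,,\quad q=-b_2^-\,,\quad w=a_2-a_1\,.
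\end{equation}
Then $p,q,\alpha,\beta\ge0$, $p\alpha=q\beta=0$, $e=\alpha+\beta-w$ and
\begin{equation}
\label{short}
\begin{aligned}
a_1'&=a_1+p+(w-\alpha)^+\,,&\qquad b_1'&=\min(\beta,w-\alpha)-q\,,\\
a_2'&=a_2-q-(w-\beta)^+\,,&\qquad b_2'&=p-\min(\alpha,w-\beta)\,.
\end{aligned}
\end{equation}
We also attach to the $i$th pair the two numbers $U_i=a_i-b_i^-$ and $L_i=a_i-b_i^+$. Either of them, together with $b_i$, determines the pair.

\begin{proposition}
\label{pr:R}
With $e=U_i-L_j$, the element $R_{ij}$ acts by
\begin{equation}
\label{R}
(U_i,\ b_i,\ L_j,\ b_j)\mapsto(U_i+b_j-e^+,\ b_i+e^+,\ L_j+b_i+e^+,\ b_j-e^+)\,.
\end{equation}
In particular, on the region $U_i\le L_j$ it coincides with the shear
\begin{equation}
\label{shear}
a_i\mapsto a_i+b_j\,,\qquad a_j\mapsto a_j+b_i\,,
\end{equation}
which leaves all other coordinates unchanged.
\end{proposition}
\prf
Take $(i,j)=(1,2)$. The new first pair is $(a_2',b_2')$ and the new second pair is $(a_1',b_1')$, which gives the formulas for the $b$'s. Since $p\alpha=0$, we have $-(b_2')^-=\min(\alpha,(w-\beta)^+)$. The new value of $U_1$ is therefore
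\[
a_2-q-(w-\alpha-\beta)^+=a_2-q+e-e^+=U_1+b_2-e^+\,.
\]
Likewise $(b_1')^+=\min(\beta,(w-\alpha)^+)$, and the new value of $L_2$ is $a_1+p+e^+-e=L_2+b_1+e^+$.
\finprf
Note that the shears \eqref{shear} all commute with one another.

\section{An element of the kernel}

Because the shears commute, some nontrivial virtual braids fix a cone with nonempty interior. We construct other braids which push most of the space into that cone. Conjugation then produces elements of small support, to which we apply \eqref{disjoint}.

\subsection{Powers of a crossing}

For $i\ne j$, define the nonnegative function
\begin{equation}
I_{ij}(x)=|a_i-a_j|+b_i^+-b_j^-\,.
\end{equation}

\begin{proposition}
\label{pr:twist}
Let $k\ge0$, $y=x\cdot\sigma_{ij}^k$ and $I=I_{ij}(x)$. Then:
\begin{enumerate}
\item[(i)] $I_{ij}$ and $b_i+b_j$ take the same values at $x$ and at $y$;
\item[(ii)] each difference $a_r-a_s$ changes by at most $2I$ between $x$ and $y$;
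\item[(iii)] $-b_i(y)\ge(k-3)I-|b_i(x)|$.
\end{enumerate}
\end{proposition}
\prf
Take $(i,j)=(1,2)$. The sum $b_1+b_2$ is preserved by \eqref{sigma}. In the notation \eqref{notation}, $I=|w|+p+q$. We compute its value $I'$ after one step from \eqref{short}.
\begin{itemize}
\item If $w\le0$, then $a_1'-a_2'=I$ and $b_1'\le0\le b_2'$, so $I'=I$. Moreover $b_1'=b_1-I$.
\item If $w\ge\alpha+\beta$, then $(b_1',b_2')=(b_2,b_1)$ and $a_1'-a_2'=I-\alpha-\beta\ge0$, so $I'=I$.
\item If $0<w<\alpha+\beta$, then $(b_1')^+=(w-\alpha)^+$ and $-(b_2')^-=(w-\beta)^+$. Put $\kappa=(w-\alpha)^++(w-\beta)^+-w\le0$. We get $I'=|p+q+\kappa|+\kappa+w$. If $\alpha\beta=0$ then $\kappa=0$, and otherwise $p=q=0$. In both cases $I'=I$.
\end{itemize}
This proves (i). By \eqref{short}, $a_1$ never decreases and $a_2$ never increases along the orbit, while $a_1-a_2$ stays in $[-I,I]$. This proves (ii).

For (iii), the first case above shows that a step which starts with $a_1\ge a_2$ lowers $b_1$ by $I$. Since $\sigma^{-1}=\theta\sigma\theta$, a step which ends with $a_1\le a_2$ raises $b_1$ by $I$. Let $x_m=x\cdot\sigma_{12}^m$. Let $r$ be the largest $m\in\{0,\dots,k\}$ such that $a_1\le a_2$ at $x_m$, with $r=0$ if there is none. As $a_1-a_2$ is nondecreasing, each of the first $r$ steps raises $b_1$ by $I$, and each step from $x_{r+1}$ to $x_k$ lowers it by $I$. Now $b_1\le I$ along the whole orbit. Hence
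\[
rI\le I+|b_1(x)|\qquad\text{and}\qquad b_1(x_k)\le(r+2-k)I\,,
\]
the second inequality being valid also for $r=k$. Together they give (iii).
\finprf

\subsection{Contraction into a cone}

Let $c_{ij}\in\RR^{2n}$ be the vector with $b_i=-1$, $b_j=1$ and all other coordinates zero. Let $\Delta_{ij}(x)$ be the largest of $|b_i+b_j|$, the $|b_r|$ with $r\ne i,j$, and all the $|a_r-a_s|$. For $\varepsilon>0$ and $k\ge1$, we set
\begin{equation}
C_{ij}(\varepsilon)=\{\Delta_{ij}\le-\varepsilon b_i\}\,,\qquad
D_{ij}=I_{ij}+|b_i+b_j|\,,\qquad
\Phi_{ij}(k)=\sigma_{ji}^k\,\sigma_{ij}^k\,.
\end{equation}
For small $\varepsilon$, the set $C_{ij}(\varepsilon)$ is a narrow cone around $c_{ij}$, up to translations along the line $\{\|x\|=0\}$.

\begin{proposition}
\label{pr:contract}
For every $\varepsilon>0$ and all sufficiently large $k$, the braid $\Phi_{ij}(k)$ maps the set $\{x: D_{ji}(x)\ge\frac12\|x\|\}$ into $C_{ij}(\varepsilon)$. For $\varepsilon=\frac13$, this holds for all $k\ge21$.
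\end{proposition}
\prf
If $\|x\|=0$, then $x$ is fixed and lies in $C_{ij}(\varepsilon)$. So assume $\|x\|=1$, $D_{ji}(x)\ge\frac12$ and $k\ge21$. Put
\[
y=x\cdot\sigma_{ji}^k\,,\qquad z=y\cdot\sigma_{ij}^k\,,\qquad J=I_{ji}(x)=I_{ji}(y)\,,\qquad I=I_{ij}(y)\,.
\]
By Proposition \ref{pr:twist}(iii), $I\ge-b_j(y)\ge(k-3)J-1$. The definitions of $I$ and $J$ give
\begin{equation}
\label{bsum}
|b_i(y)|+|b_j(y)|\le I+J\,.
\end{equation}
Since $b_i+b_j$ is preserved, it follows that $\frac12\le D_{ji}(x)\le I+2J$. Therefore
\begin{equation}
\label{IJ}
J\le\frac{I+1}{k-3}\le\frac{I+1}{18}\,,\qquad I\ge\frac{k-7}{2k-2}\ge\frac7{20}\,.
\end{equation}
Proposition \ref{pr:twist} and \eqref{bsum} also give
\begin{equation}
\label{zbounds}
\Delta_{ij}(z)\le1+2I+2J\,,\qquad -b_i(z)\ge(k-4)I-J\,.
\end{equation}
By \eqref{IJ}, $J\le I$ and $1\le3I$. Thus $\Delta_{ij}(z)\le7I$ and $-b_i(z)\ge(k-5)I$, so that $z\in C_{ij}(\varepsilon)$ whenever $k\ge5+7/\varepsilon$. For the last assertion, \eqref{IJ} and \eqref{zbounds} yield
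\[
-b_i(z)-3\Delta_{ij}(z)\ge11I-7J-3\ge\frac{191I-61}{18}>0\,.
\]
\finprf
For $n=3$, the functions $I_{21}$ and $I_{32}$ contain the terms $b_2^+$ and $-b_2^-$ respectively. Hence
\begin{equation}
\label{cover}
D_{21}+D_{32}\ge|a_1-a_2|+|a_2-a_3|+|b_2|+|b_1+b_2|+|b_2+b_3|\ge\|x\|\,.
\end{equation}
The sets left out in Proposition \ref{pr:contract} for $\Phi_{12}$ and for $\Phi_{23}$ are therefore disjoint.

\subsection{A braid which fixes a cone}

\begin{proposition}
\label{pr:fix}
The element $g=R_{31}^2\,[R_{31},R_{32}]\,R_{31}^{-2}$ of $VP_3$ fixes $C_{12}(\frac13)\subset\RR^6$ pointwise.
\end{proposition}
\prf
Let $x\in C_{12}(\frac13)$ and $\Delta=\Delta_{12}(x)$, so that $b_1\le-3\Delta$ and $b_2\ge0$. Coordinates written without an argument are those of $x$. Put $e=U_3-L_1$ and $\mu=e^+$. By \eqref{R}, the value of $U_3-L_1$ at $x\cdot R_{31}$ is
\[
e-2\mu+b_1-b_3\le b_1-b_3\le0\,.
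\]
A second application of $R_{31}$ is thus a shear, and $y=x\cdot R_{31}^2$ satisfies
\[
b_1(y)=b_1-\mu\le0\,,\qquad U_3(y)=U_3+2(b_1-\mu)\,,\qquad L_1(y)=L_1+2(b_3+\mu)\,.
\]
The second pair is unchanged. It follows that
\begin{align}
\label{ineq1}
U_3(y)+b_2-L_1(y)&\le b_1+(b_1+b_2)-2b_3\le0\,,\\
\label{ineq2}
U_3(y)-L_2(y)&\le b_1+(b_1+b_2)+(a_3-a_2)-b_3^-\le0\,.
\end{align}
Both factors of $R_{31}R_{32}$ act as shears, starting from $y$, provided that $U_3(y)\le L_1(y)$ and $U_3(y)+b_1(y)\le L_2(y)$. These conditions follow from \eqref{ineq1} and \eqref{ineq2}, since $b_2\ge0\ge b_1(y)$. For $R_{32}R_{31}$, the corresponding conditions are exactly \eqref{ineq2} and \eqref{ineq1}. The shears commute, so $y\cdot R_{31}R_{32}=y\cdot R_{32}R_{31}$, which means that $x\cdot g=x$.
\finprf

\subsection{Non-faithfulness}

Let $\tilde g=R_{12}^2\,[R_{12},R_{13}]\,R_{12}^{-2}$ be obtained from $g$ by the cyclic shift $1\to2\to3\to1$, and define
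\begin{equation}
h=\sigma_{21}^{21}\,\sigma_{12}^{21}\;g\;\sigma_{12}^{-21}\,\sigma_{21}^{-21}\,,\qquad
\tilde h=\sigma_{32}^{22}\,\sigma_{23}^{22}\;\tilde g\;\sigma_{23}^{-22}\,\sigma_{32}^{-22}\,.
\end{equation}
In terms of the standard generators,
\begin{equation}
\label{words}
\begin{array}{llll}
\sigma_{12}=\sigma_1\,,&\sigma_{21}=\rho_1\sigma_1\rho_1\,,&R_{31}=\rho_2\rho_1\sigma_1\rho_2\,,&R_{32}=\rho_2\sigma_2\,,\\[1mm]
\sigma_{23}=\sigma_2\,,&\sigma_{32}=\rho_2\sigma_2\rho_2\,,&R_{12}=\sigma_1\rho_1\,,&R_{13}=\rho_2\sigma_1\rho_1\rho_2\,.
\end{array}
\end{equation}

\begin{theorem}
\label{th:kernel}
For every $n\ge3$, the commutator $[h,\tilde h]$ is a nontrivial element of $VB_n$ which fixes every vector of $\ZZ^{2n}$. Hence the action of $VB_n$ on $\ZZ^{2n}$, $n\ge 2$, is faithful if and only if $n=2$.
\end{theorem}
\prf
The commutator belongs to $VP_3$, which embeds in $VP_n$ and acts only on the first six coordinates. We may therefore take $n=3$. By Propositions \ref{pr:contract} and \ref{pr:fix}, and their cyclic shifts,
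\[
\supp h\subset\{D_{21}<\tfrac12\|x\|\}\,,\qquad \supp\tilde h\subset\{D_{32}<\tfrac12\|x\|\}\,.
\]
These sets are disjoint by \eqref{cover}, so $[h,\tilde h]\in K_3$.

To see that $[h,\tilde h]\neq1$, consider the map
\[
\chi:VB_3\to\langle s,r\mid r^2=1\rangle\,,\qquad \sigma_1,\sigma_2\mapsto s\,,\qquad\rho_1,\rho_2\mapsto r\,.
\]
It respects the defining relations, since those with $|i-j|>1$ do not occur for $n=3$. The elements $X=s$ and $Y=rsr$ freely generate a free group. By \eqref{words},
\[
\chi(g)=\chi(\tilde g)=(sr)^2\,[sr,rs]\,(sr)^{-2}=XYX^2Y^{-3}X^{-1}\,.
\]
Thus $\chi(h)=u_{21}$ and $\chi(\tilde h)=u_{22}$, where
\[
u_k=Y^kX^{k+1}YX^2Y^{-3}X^{-k-1}Y^{-k}\,.
\]
Commuting elements of a free group are powers of a common element. Both $u_{21}$ and $u_{22}$ have exponent sum $2$ in $X$, so they could commute only by being equal. They are distinct reduced words, whence $\chi([h,\tilde h])\ne1$. The case $n=2$ is \cite[Theorem 4.4]{BVW}.
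\finprf

\section{Finite quotients of the image}

Throughout this section, $n\ge3$. Let $\Sigma$ be the sphere of rays in the quotient of $\RR^{2n}$ by the line $\{\|x\|=0\}$. The group $VB_n$ acts on $\Sigma$ by homeomorphisms, and the cones $C_{ij}(\varepsilon)$ give a basis of neighbourhoods of the point defined by $c_{ij}$. We say that a braid is \textit{supported over} $W\subset\Sigma$ if its support in $\RR^{2n}$ projects into $W$.

We shall use one family of points in the orbit of $c_{ij}$. Suppose that $b_i=-1$, $b_j=1$, $a_i=-k$ and $a_j=k$, with $k\ge1$ an integer. Then $U_i-L_j=2-2k\le0$, so $R_{ij}$ acts as a shear and replaces $k$ by $k-1$. Consequently,
\begin{equation}
\label{orbit}
c_{ij}\cdot R_{ij}^{-k}\ \text{ is obtained from $c_{ij}$ by setting }\ a_i=-k\,,\ a_j=k\,.
\end{equation}
For $k\ge0$, these points are distinct in $\Sigma$.

\subsection{Braids with small support}

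\begin{definition}
An element of $VB_3$ is called localizable if it fixes pointwise a neighbourhood in $\RR^6$ of some point of the orbit $c_{12}\cdot VB_3$.
\end{definition}
Let $c\in\Sigma$ be the point defined by $c_{23}$ if $n=3$, and by $c_{n3}$ if $n>3$.

\begin{proposition}
\label{pr:local}
Every localizable element has a conjugate $\gamma$ with the following property. For each $m\ge1$ and each neighbourhood $W$ of $c$, there is a product $f$ of $m$th powers in $VB_n$ such that $f^{-1}\gamma f$ is supported over $W$.
\end{proposition}
\prf
Choose a conjugate $\gamma\in VB_3$ which fixes a neighbourhood of $c_{12}$. By homogeneity and translation invariance, it fixes some cone $C_{12}(\varepsilon_0)\subset\RR^6$. We write $\|x\|_r$ and $C^{(r)}_{ij}(\varepsilon)$ for the seminorm and the cones defined with the first $r$ pairs only. All exponents $k$ below are sufficiently large multiples of $m$.

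By Proposition \ref{pr:contract} and \eqref{cover}, the support of $\Phi_{12}(k)\gamma\,\Phi_{12}(k)^{-1}$ lies in
\[
\{D_{21}<\tfrac12\|x\|_3\}\subset\{D_{32}\ge\tfrac12\|x\|_3\}\,.
\]
A further conjugation, by $\Phi_{23}(k)$, moves this support into $C^{(3)}_{23}(\varepsilon)$ for any prescribed $\varepsilon>0$.

Suppose now that the support has been moved into $C^{(r)}_{i3}(\frac12)$, where $3\le r<n$ and $i\le r$, $i\ne 3$. On this cone, $b_3\ge-b_i/2\ge0$ and $\|x\|_r\le2b_3$. Therefore
\[
D_{3,r+1}(x)\ge b_3+|a_3-a_{r+1}|+|b_3+b_{r+1}|\ge\tfrac12\|x\|_{r+1}\,.
\]
By Proposition \ref{pr:contract} on $r+1$ strands, conjugation by $\Phi_{r+1,3}(k)$ moves the support into $C^{(r+1)}_{r+1,3}(\varepsilon)$, again for any prescribed $\varepsilon$. We conclude by induction on $r$.
\finprf

\begin{proposition}
\label{pr:normal}
The normal closure in $VB_n$ of the localizable elements contains $VP_n'$.
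\end{proposition}
\prf
By \eqref{orbit}, the point $v=(0,0,-3,-1,3,1)$ lies in the orbit of $c_{23}$, hence of $c_{12}$. At $v$, we have $U_1=L_1=0$, $L_2=-3$, $U_2=-2$ and $L_3=2$. Put $\tau=R_{13}^{-4}R_{12}R_{13}^4$. We claim that
\begin{equation}
\label{three}
[R_{21},R_{23}]\,,\qquad[R_{13},R_{23}]\,,\qquad[R_{21},\tau]
\end{equation}
fix a neighbourhood of $v$. It suffices to check that, in both orders of multiplication, each step has $e<0$ in \eqref{R}, where for an inverse step $e$ is evaluated at its endpoint. Indeed, near $v$ the two products then consist of the same commuting shears.

Along $R_{21}R_{23}$ and along $R_{13}R_{23}$, the successive values of $e$ are $-2,-4$. Along $R_{23}R_{21}$ and along $R_{23}R_{13}$, they are $-4,-1$. This settles the first two commutators.

For the third, $b_1=0$, so the shears involved change only $\eta=a_1$. The generators $R_{21}$, $R_{12}$, $R_{13}$ have $e<0$ when $\eta>-2$, $\eta<-3$, $\eta<2$ respectively, and they then change $\eta$ by $-1$, $-1$, $+1$. The two products give the chains
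\begin{align*}
R_{21}\tau:&\quad 0\xrightarrow{R_{21}}-1\xrightarrow{R_{13}^{-4}}-5\xrightarrow{R_{12}}-6\xrightarrow{R_{13}^{4}}-2\,,\\
\tau R_{21}:&\quad 0\xrightarrow{R_{13}^{-4}}-4\xrightarrow{R_{12}}-5\xrightarrow{R_{13}^{4}}-1\xrightarrow{R_{21}}-2\,,
\end{align*}
along which all the required inequalities hold. The claim follows.

Now divide $VB_n$ by the normal closure of \eqref{three}. Conjugating by permutations, we see that $R_{ik}$ commutes with both $R_{ij}$ and $R_{jk}$ in the quotient. By \eqref{YB}, $R_{ij}$ then commutes with $R_{jk}$. So $R_{ij}$ and $R_{kl}$ commute whenever $\{i,j\}\ne\{k,l\}$. In particular $\tau=R_{12}$ in the quotient, and the third relation shows that $R_{ij}$ commutes with $R_{ji}$. The image of $VP_n$ is therefore abelian.
\finprf
Since $\Pi_n$ contains the free group $VP_2$, some localizable element acts nontrivially. By Proposition \ref{pr:local}, $\Gamma_n$ thus has nontrivial elements supported over any neighbourhood of any point in the orbit of $c$. This orbit is infinite by \eqref{orbit}. Hence every finite set of test vectors is fixed by some braid which acts nontrivially, a phenomenon of which the near misses in \cite{BVW} were a first sign.

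\subsection{The finite residual}

The finite residual of a group is the intersection of its subgroups of finite index. It is trivial exactly when the group is residually finite.

\begin{theorem}
\label{th:residual}
For $n\ge3$, the finite residual of $\Gamma_n$ is $\Pi_n''$, which is nontrivial. In particular, $\Gamma_n$ is not residually finite.
\end{theorem}
\prf
Let $\varphi$ be a homomorphism from $VB_n$ onto a finite group $Q$, with $K_n\subset\ker\varphi$, and put $m=|Q|$. For $\xi\in\Sigma$, let $\Lambda_\xi$ be the set of $\lambda\in Q$ such that, for every neighbourhood $W$ of $\xi$, some preimage of $\lambda$ is supported over $W$. These sets have two properties:
\begin{enumerate}
\item[(a)] $\Lambda_{\xi\cdot f}=\varphi(f)^{-1}\Lambda_\xi\,\varphi(f)$ for all $f\in VB_n$;
\item[(b)] if $\xi\ne\xi'$, each element of $\Lambda_\xi$ commutes with each element of $\Lambda_{\xi'}$.
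\end{enumerate}
The first is immediate. The second follows from \eqref{disjoint}, on choosing disjoint neighbourhoods.

By \eqref{orbit}, some $m$th power moves $c$ to a point $c'\ne c$. This power lies in $\ker\varphi$, so $\Lambda_{c'}=\Lambda_c$ by (a). By (b), the elements of $\Lambda_c$ commute with one another. Using (a) and (b) again, we find that the sets $\Lambda_\xi$, for $\xi$ in the orbit of $c$, generate an abelian normal subgroup $\Lambda$ of $Q$.

By Proposition \ref{pr:local}, every localizable element has a conjugate whose image lies in $\Lambda_c$. Proposition \ref{pr:normal} then gives $\varphi(VP_n')\subset\Lambda$, so $\varphi(VP_n'')=1$. This shows that the finite residual contains $\Pi_n''$.

Conversely, $\Gamma_n/\Pi_n''$ has a finitely generated metabelian subgroup of finite index. Finitely generated metabelian groups are residually finite \cite{Hall}, so the finite residual is contained in $\Pi_n''$. Finally, $\Pi_n''\ne1$ because $\Pi_n$ contains a free group of rank two.
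\finprf

\subsection{Comparison with other invariants}

\begin{corollary}
\label{cor:compare}
Let $n\ge3$ and let $\psi$ be a homomorphism from $VB_n$ onto a residually finite group. If $\psi(VP_n)$ is not metabelian, then there is a virtual braid $\gamma$ which fixes every vector of $\ZZ^{2n}$ and satisfies $\psi(\gamma)\ne1$.
\end{corollary}
\prf
Otherwise $\psi$ factors through $\Gamma_n$, and so kills $VP_n''$ by Theorem \ref{th:residual}.
\finprf
Finitely generated linear groups are residually finite \cite{Mal}, and so is the automorphism group of a finitely generated free group \cite{Bau}. The corollary therefore applies to every finite-dimensional representation which is not metabelian on $VP_n$. It applies in particular to the Burau representation of $VB_n$ \cite{Ver}, and also to the map onto the welded braid group in ${\rm Aut}(F_n)$ \cite{FRR}, since both are injective on $B_3$.

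It also applies to Dynnikov's birational Yang-Baxter map \cite{Dyn}, of which \eqref{sigma} is the tropicalization. With $P=a_1(1+b_1)(1+b_2)+b_1a_2$, this map reads
\begin{equation}
\label{birational}
(a_1,b_1,a_2,b_2)\mapsto\left(a_1+a_1b_1+b_1a_2\,,\ \frac{b_1a_2b_2}{P}\,,\ \frac{a_1a_2b_2}{a_1+a_2+a_1b_2}\,,\ \frac{P}{a_2}\right).
\end{equation}
It satisfies the braid relation, and its inverse is its conjugate by $a_i\mapsto1/a_i$. Together with the permutations of the pairs, it defines a birational action of $VB_n$.

\begin{corollary}
For $n\ge3$, the kernel of the birational action is strictly contained in $K_n$.
\end{corollary}
\prf
Let $G$ be the image of the birational action. The generators and their inverses are subtraction-free, and the tropicalization of a subtraction-free rational function does not depend on the expression chosen for it. So $G$ maps onto $\Gamma_n$. This gives the inclusion of kernels and shows that the image of $VP_n$ in $G$ is not metabelian. By Corollary \ref{cor:compare}, it remains to prove that $G$ is residually finite.

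At a point with $b_1=b_2=-1$ and $a_1,a_2\in\{\pm1\}$, the map \eqref{birational} is regular and takes the value $(-a_2,-1,-a_1,-1)$. The same holds for its inverse. Hence all elements of $G$ are regular on the finite set $\{a_i=\pm1,\ b_i=-1\text{ for all }i\}$ and permute it. The stabilizer $G_0$ of a point of this set has finite index, so it is finitely generated. It acts faithfully on the local ring $({\cal O},{\mathfrak m})$ of that point. As $\bigcap_r{\mathfrak m}^r=0$, its elements are separated by its actions on the finite-dimensional spaces ${\cal O}/{\mathfrak m}^r$. By \cite{Mal}, $G_0$ is residually finite, and hence so is $G$.
\finprf

\section*{Conclusions and perspectives}

Dynnikov coordinates classify classical braids and virtual braids on two strands. From three strands on, they fail to classify virtual braids, whatever initial vectors one uses. The cause is that the maps $R_{ij}$ reduce to commuting shears on open regions. Combined with the contraction produced by powers of a crossing, this gives elements of arbitrarily small support, which account both for the kernel and for the scarcity of finite quotients.

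This mechanism has no birational counterpart, since a rational map which fixes an open set is the identity. We have shown that \eqref{birational} distinguishes strictly more virtual braids than \eqref{sigma}, but we do not know whether it distinguishes all of them. It would also be interesting to find the shortest nontrivial element of $K_3$, and to decide whether $\Gamma_n$ is finitely presented and whether $\Pi_n''$ is simple.

\begin{thebibliography}{99}

\bibitem{Drin} V.G.Drinfeld,
\textsl{On some unsolved problems in quantum group theory,}
Lecture Notes in Math. \textbf{1510} (1992) 1.

\bibitem{Ves} A.P.Veselov,
\textsl{Yang-Baxter maps and integrable dynamics,}
Phys.Lett. \textbf{A314} (2003) 214.

\bibitem{Dyn} I.A.Dynnikov,
\textsl{On a Yang-Baxter map and the Dehornoy ordering,}
Russian Math.Surveys \textbf{57} (2002) 592.

\bibitem{DDRW} P.Dehornoy, I.Dynnikov, D.Rolfsen and B.Wiest,
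\textsl{Ordering braids,}
Math.Surveys and Monographs \textbf{148} (AMS, 2008).

\bibitem{Mou} J.-O.Moussafir,
\textsl{On computing the entropy of braids,}
Funct.Anal.Other Math. \textbf{1} (2006) 37.

\bibitem{HY} T.Hall and S.\"O.Yurtta\c{s},
\textsl{On the topological entropy of families of braids,}
Topology Appl. \textbf{156} (2009) 1554.

\bibitem{Kau} L.H.Kauffman,
\textsl{Virtual knot theory,}
European J.Combin. \textbf{20} (1999) 663.

\bibitem{Ver} V.V.Vershinin,
\textsl{On homology of virtual braids and Burau representation,}
J.Knot Theory Ramif. \textbf{10} (2001) 795.

\bibitem{BVW} V.G.Bardakov, A.Yu.Vesnin and B.Wiest,
\textsl{Dynnikov coordinates on virtual braid groups,}
J.Knot Theory Ramif. \textbf{21} (2012) 1250052 and \texttt{arXiv:1103.4441}.

\bibitem{GP} E.Godelle and L.Paris,
\textsl{$K(\pi,1)$ and word problems for infinite type Artin-Tits groups, and applications to virtual braid groups,}
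Math.Z. \textbf{272} (2012) 1339.

\bibitem{Cht} O.Chterental,
\textsl{Virtual braids and virtual curve diagrams,}
\texttt{arXiv:1411.6313}.

\bibitem{BCP} P.Bellingeri, B.A.Cisneros de la Cruz and L.Paris,
\textsl{A simple solution to the word problem for virtual braid groups,}
Pacific J.Math. \textbf{283} (2016) 271.

\bibitem{Ego} A.Egorov,
\textsl{Virtual braids and cluster algebras,}
\texttt{arXiv:2408.12684}.

\bibitem{FLP} A.Fathi, F.Laudenbach and V.Po\'enaru,
\textsl{Travaux de Thurston sur les surfaces,}
Ast\'erisque \textbf{66-67} (1979).

\bibitem{Hig} G.Higman,
\textsl{On infinite simple permutation groups,}
Publ.Math.Debrecen \textbf{3} (1954) 221.

\bibitem{Eps} D.B.A.Epstein,
\textsl{The simplicity of certain groups of homeomorphisms,}
Compositio Math. \textbf{22} (1970) 165.

\bibitem{LB} A.Le Boudec,
\textsl{Amenable uniformly recurrent subgroups and lattice embeddings,}
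\texttt{arXiv:1802.04736}.

\bibitem{Bar} V.G.Bardakov,
\textsl{The virtual and universal braids,}
Fund.Math. \textbf{184} (2004) 1.

\bibitem{Hall} P.Hall,
\textsl{On the finiteness of certain soluble groups,}
Proc.London Math.Soc. (3) \textbf{9} (1959) 595.

\bibitem{Mal} A.I.Mal'cev,
\textsl{On isomorphic matrix representations of infinite groups,}
Mat.Sbornik \textbf{8} (1940) 405.

\bibitem{Bau} G.Baumslag,
\textsl{Automorphism groups of residually finite groups,}
J.London Math.Soc. \textbf{38} (1963) 117.

\bibitem{FRR} R.Fenn, R.Rim\'anyi and C.Rourke,
\textsl{The braid-permutation group,}
Topology \textbf{36} (1997) 123.

\end{thebibliography}
\end{document}
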